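\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\Sz}{\mathbb{S}_{2k,-\ell}^{\z}}
\newcommand{\Jz}{\mathbb{J}_{2k,-\ell}^{\z}}
\newcommand{\Jzo}{\mathbb{J}_{2k,-\ell,0}^{\z}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\im}{Im}

\title[Meromorphic Hecke eigenforms via residues]{Meromorphic Hecke eigenforms via the residue theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

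\begin{document}

\begin{abstract}
Bringmann, Kane, and Mertens realized $S_{2k}$ and $M_{2k}$ as explicit quotients of the Hecke module generated by an elliptic Poincar\'e series. In this paper, we give a short proof of their theorem which rests on the residue theorem and classical Hecke theory, and uses no harmonic Maass forms.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

Hecke operators change the poles of a modular form, so in the presence of poles one looks for eigenforms in quotient spaces. Guerzhoy \cite{Gu} did this for poles at the cusp, and Bringmann, Kane, and Mertens \cite{BKM} did it for poles in the upper half-plane $\HH$. For instance, the weight $6$ form
\[
	\frac{\Delta(z)}{E_6(z)}=q+480q^2+258804q^3+O\left(q^4\right)\qquad\left(q:=e^{2\pi iz}\right)
\]
has a pole at $i$, and in one of their quotients it is an eigenform with the eigenvalues of $E_6$. Here $\Delta=q+O(q^2)$ is the discriminant, and $E_u=1+O(q)$ is the Eisenstein series of weight $u\in\{4,6,8,\dots\}$. We also put $E_0:=1$.

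To state the general result, let $\Gamma:=\SL_2(\Z)$ and write $z=x+iy$. We denote by $M_{2\kappa}$ and $M_{2\kappa}^!$ the spaces of holomorphic and weakly holomorphic modular forms of weight $2\kappa$ on $\Gamma$, and by $S_{2\kappa}$ and $S^!_{2\kappa}$ their subspaces of forms with constant term zero. Throughout, $\z\in\HH$ and $k,\ell\in\N$ with $k\ge2$ are fixed, and $2\omega_\z$ is the order of the stabilizer of $\z$ in $\Gamma$. Petersson's \emph{elliptic Poincar\'e series} is
\begin{equation}\label{eq:Psi}
	\Psi=\Psi_{2k,-\ell}^{\z}:=\sum_{\gamma\in\Gamma}\psi\big|_{2k}\gamma,\qquad\text{where}\quad \psi(z):=\frac{(z-\overline{\z})^{\ell-2k}}{(z-\z)^{\ell}},
\end{equation}
and $\Sz$ is the span of its Hecke translates $\Psi|_{2k}T_n$ $(n\in\N)$. For $g$ modular of weight $2\ell-2k$, set
\[
	\calG_g(z,\z):=\sum_{m=1}^\infty m^{2k-\ell}\left(g\big|_{2\ell-2k}T_m\right)(\z)\,q^m.
\]
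With the \emph{Maass raising operators} $R_w:=2i\frac{\partial}{\partial z}+\frac wy$ and $R_w^n:=R_{w+2n-2}\circ\dots\circ R_w$, the spaces to be factored out are
\begin{align*}
	\Jz&:=\left\{\calG_g(z,\z): g\in R_{2-2k}^{\ell-1}\left(M_{2-2k}^!\right)\right\},\\
	\Jzo&:=\left\{\calG_g(z,\z): g\in R_{2-2k}^{\ell-1}\left(S_{2-2k}^!\right)\right\}.
\end{align*}
We show below that these $q$-series converge for large $y$ and continue meromorphically to $\HH$, and we identify them with their continuations. Our aim is a simple proof of the following result, which is \cite[Theorem 1.1]{BKM}.\footnote{All numbered references to \cite{BKM}, and all comments on it, concern the arXiv version.}

\begin{theorem}\label{thm:main}
Both $\Jz$ and $\Jzo$ are Hecke submodules of $\Sz$.
\begin{enumerate}
\item If $\ell\equiv k\pmod{\omega_\z}$, or equivalently if $\Psi\neq0$, then as Hecke modules
\[
	\Sz\big/\Jz\cong S_{2k}\qquad\text{and}\qquad \Sz\big/\Jzo\cong M_{2k}.
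\]
\item If $\ell\not\equiv k\pmod{\omega_\z}$, then $\Sz=\Jz=\Jzo=\{0\}$.
\end{enumerate}
\end{theorem}

The congruence is automatic unless $\z$ is equivalent to $i$ or $e^{2\pi i/3}$. The assumption $\Psi\ne0$ is tacit in the statement in \cite{BKM}. It cannot be dropped, because $M_{2k}\neq\{0\}$.

The proof in \cite{BKM} passes through harmonic Maass forms. It writes the Fourier coefficients of $\Psi$ as values of raised Maass--Poincar\'e series, using convergence results of Fay \cite{Fay}, and transfers the Hecke action from $z$ to $\z$. The quotients are then identified by theorems of Bruinier--Ono--Rhoades \cite{BOR} and by the Eichler--Shimura theory for mock modular forms \cite{BGKO}. We need none of these steps. For $F\in M_{2-2k}^!$ with Fourier coefficients $c_F(n)$, the residue theorem for the weight two forms $(F|T_m)\Psi$ gives directly
\begin{equation}\label{eq:key}
	C\,\calG_{R_{2-2k}^{\ell-1}(F)}(z,\z)=\sum_{n\ge1}c_F(-n)\left(\Psi\big|_{2k}T_n\right)(z)
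\end{equation}
with a constant $C\ne0$. The two isomorphisms are then induced by $\Psi|T_n\mapsto h|T_n$, where $h$ is the sum of the normalized eigenforms in $S_{2k}$ or $M_{2k}$. For this map to be well defined we show that the $\Psi|T_n$ are linearly independent, a fact which is used without proof in \cite{BKM}.

Several ingredients go back to earlier work. The identity \eqref{eq:key} is \cite[(4.5)]{BKM}, where it is reached by the route just described, and its link to the linear relations of Gross and Zagier \cite{GZ} is explained in \cite[Remark 4.4]{BKM}. The operators $\sum_{n\ge1} c_F(-n)T_n$ were applied to meromorphic cusp forms by Bengoechea \cite[Section 3]{Be}, who noted that they are exactly the ones annihilating $S_{2k}$, and by L\"obrich and Schwagenscheidt \cite{LS}. Pairing the weights $2k$ and $2-2k$ through constant terms is a standard device; for closely related generating functions see Asai--Kaneko--Ninomiya \cite{AKN} and Duke--Jenkins \cite{DJ}.

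Section \ref{sec:prelim} fixes notation and collects classical facts. Section \ref{sec:Psi} contains two lemmas on $\Psi$, from which Theorem \ref{thm:main} is deduced in Section \ref{sec:proof}. In Section \ref{sec:examples} we revisit the two examples of \cite{BKM}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Meromorphic modular forms}

For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma$, let $(f|_{2\kappa}\gamma)(z):=(cz+d)^{-2\kappa}f(\gamma z)$. A function fixed by all these operators is \emph{modular of weight $2\kappa$}. It is a \emph{meromorphic modular form} if it is also meromorphic on $\HH$ and equals $\sum_{n\gg-\infty}c_f(n)q^n$ for large $y$. We write $\CT$ for the constant term of a Laurent series in $q$.

Let $H$ be a meromorphic modular form of weight two which is holomorphic on $\HH\setminus\Gamma\z$. On the compact modular curve, the differential $H(z)dz$ has residue $\frac1{2\pi i}\CT(H)$ at the cusp and residue $\frac{1}{\omega_\z}\Res_{z=\z}H(z)$ at the image of $\z$. The residue theorem therefore reads
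\begin{equation}\label{eq:res}
	\CT(H)=-\frac{2\pi i}{\omega_\z}\Res_{z=\z}H(z).
\end{equation}

\subsection{Hecke and raising operators}\label{sec:operators}

For the following Hecke theory, see \cite[Chapter VII, \S5]{Se} and \cite[Section 4]{Za}. The \emph{Hecke operator}
\begin{equation}\label{eq:T}
	\left(f\big|_{2\kappa}T_m\right)(z):=\frac1m\sum_{\substack{a,d\in\N\\ ad=m}}a^{2\kappa}\sum_{b=0}^{d-1}f\left(\frac{az+b}{d}\right)
\end{equation}
preserves modularity of weight $2\kappa$; we drop the weight from the notation if it is clear. On modular functions of this weight we have
\begin{equation}\label{eq:TT}
	T_nT_m=\sum_{r\mid\gcd(m,n)}r^{2\kappa-1}T_{mn/r^2}.
\end{equation}
If $f$ is a meromorphic modular form, then carrying out the sum over $b$ gives
\begin{equation}\label{eq:Tq}
	f\big|_{2\kappa}T_m=\sum_{ad=m}a^{2\kappa-1}\sum_{s\in\Z}c_f(ds)q^{as}.
\end{equation}
Each of $S_{2k}$ and $M_{2k}$ has a basis of \emph{normalized eigenforms}, that is, of forms $f$ with $f|T_n=c_f(n)f$ for all $n\in\N$.

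By the chain rule, $R_{2\kappa}$ sends $f(\frac{az+b}d)$ to $\frac ad(R_{2\kappa}f)(\frac{az+b}{d})$. As $\frac ad=\frac{a^2}m$ in \eqref{eq:T}, it follows that $(R_{2\kappa}f)|T_m=mR_{2\kappa}(f|T_m)$. Iterating,
\begin{equation}\label{eq:RT}
	R_{2-2k}^{\ell-1}(f)\big|_{2\ell-2k}T_m=m^{\ell-1}R_{2-2k}^{\ell-1}\left(f\big|_{2-2k}T_m\right).
\end{equation}
We also use a standard closed formula (compare \cite[Proposition 17]{Za}). For smooth $f$, $n\geq0$, and $\partial:=\frac{\partial}{\partial z}$, we have
\begin{equation}\label{eq:R}
	R_w^n(f)=(2i)^ny^{1-w-n}\,\partial^n\left(y^{w+n-1}f\right).
\end{equation}
To pass from $n$ to $n+1$, apply \eqref{eq:R} to $R_{w+2}^n(R_wf)$ and put $\phi:=y^{w+n}f$. Then $y^{w+n+1}R_wf=2iy\,\partial\phi-n\phi$, and by the Leibniz rule $\partial^n$ maps this to $2iy\,\partial^{n+1}\phi$.

\subsection{Elliptic Poincar\'e series}

We need only the basic properties of \eqref{eq:Psi}, which are due to Petersson \cite[Satz 7]{Pe2}.
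\begin{itemize}
\item[(P1)] The series $\Psi$ is a meromorphic modular form of weight $2k$. It is holomorphic on $\HH\setminus\Gamma\z$ and satisfies $\Psi=O(q)$.
\item[(P2)] If $\ell\equiv k\pmod{\omega_\z}$, then $\Psi-2\omega_\z\psi$ is holomorphic at $\z$. Otherwise $\Psi=0$.
\end{itemize}
Both can be read off from
\[
	\left(\psi\big|_{2k}\gamma^{-1}\right)(z)=\frac{(c\overline\z+d)^{\ell-2k}}{(c\z+d)^{\ell}}\cdot\frac{(z-\gamma\overline\z)^{\ell-2k}}{(z-\gamma\z)^\ell}.
\]
On compact subsets of $\HH\setminus\Gamma\z$, and for large $y$, this is $O(|c\z+d|^{-2k}|z-\gamma\overline\z|^{-2k})$. Summing first over translations bounds the series by $O(y^{1-2k})$, which gives (P1). The terms singular at $\z$ are those with $\gamma\z=\z$. They equal $(c\z+d)^{2k-2\ell}\psi$, where $(c\z+d)^2$ runs twice through the $\omega_\z$-th roots of unity. Their sum is thus $2\omega_\z\psi$ or $0$, and in the latter case every coset of the stabilizer contributes $0$. This gives (P2).

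\section{Poles and residues of elliptic Poincar\'e series}\label{sec:Psi}

In this section we assume that $\ell\equiv k\pmod{\omega_\z}$. We first distinguish the Hecke translates of $\Psi$ by their highest poles.

\begin{lemma}\label{lem:indep}
The functions $\Psi|T_n$ $(n\in\N)$ are linearly independent.
\end{lemma}

\begin{proof}
Choose $\tau\in\Gamma\z$ in the standard fundamental domain. Every pole of $\Psi$ has imaginary part at most $\im(\tau)$. Equality holds only on $\tau+\Z$ and, if $|\tau|=1$, on $-\frac1\tau+\Z$.

It suffices to show, for each $N\in\N$, that $\Psi|T_N$ has a pole at $N\tau$ while $\Psi|T_n$ has none there for $n<N$. If $ad=n\le N$, then $\frac{aN\tau+b}{d}$ has larger imaginary part than $\tau$ unless $a=1$ and $d=n=N$. By \eqref{eq:T} this settles the case $n<N$, and it remains to show that
\[
	\sum_{b=0}^{N-1}\Psi\left(\tau+\frac bN+t\right)
\]
has a pole at $t=0$. The term $b=0$ is asymptotic to $At^{-\ell}$ with $A\ne0$. Another term is singular only if $|\tau|=1$ and $\tau+\frac bN\in-\frac1\tau+\Z$. This happens for at most one $b$ with $0<b<N$, and it forces $\tau+\frac1\tau\in\Q\setminus\Z$. Since $\Psi(-\frac1z)=z^{2k}\Psi(z)$, that term is asymptotic to $\tau^{2k-2\ell}At^{-\ell}$. So the two poles can cancel only if $\tau^{2k-2\ell}=-1$. But then $\tau$ is a root of unity, and the algebraic integer $\tau+\frac1\tau$ cannot lie in $\Q\setminus\Z$.
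\end{proof}

Next we pair $\Psi$ with forms of weight $2-2k$. Set
\[
	C:=\frac{(-1)^k2^{3-2k}\pi\im(\z)^{\ell-2k}}{(\ell-1)!}\neq0.
\]

\begin{lemma}\label{lem:CT}
For $F\in M_{2-2k}^!$ we have $\CT(F\Psi)=C\,R_{2-2k}^{\ell-1}(F)(\z)$.
\end{lemma}

\begin{proof}
By \eqref{eq:res}, (P1), and (P2),
\[
	\CT(F\Psi)=-4\pi i\Res_{z=\z}F(z)\psi(z)=-\frac{4\pi i}{(\ell-1)!}\left[\partial^{\ell-1}\left((z-\overline\z)^{\ell-2k}F(z)\right)\right]_{z=\z}.
\]
Because $\partial$ treats $\overline z$ as a constant, we may replace $z-\overline\z$ by $z-\overline z=2iy$ inside the bracket. By \eqref{eq:R} with $w=2-2k$ and $n=\ell-1$, the bracket then equals $(2i)^{1-2k}\im(\z)^{\ell-2k}R_{2-2k}^{\ell-1}(F)(\z)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We begin with the identity \eqref{eq:key}.

\begin{proposition}\label{prop:key}
Suppose that $\ell\equiv k\pmod{\omega_\z}$. Let $F\in M_{2-2k}^!$ and $g:=R_{2-2k}^{\ell-1}(F)$. Then $\calG_g(z,\z)$ converges for large $y$, and
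\[
	C\,\calG_g(z,\z)=\sum_{n\ge1}c_F(-n)\left(\Psi|T_n\right)(z).
\]
The finite sum on the right continues it meromorphically to $\HH$.
\end{proposition}

\begin{proof}
By \eqref{eq:Tq}, with $a$ and $d$ interchanged and $s$ replaced by $-s$, we have
\[
	F_m:=m^{2k-1}F\big|_{2-2k}T_m=\sum_{ad=m}a^{2k-1}\sum_{s\in\Z}c_F(-as)q^{-ds}\in M_{2-2k}^!.
\]
By \eqref{eq:RT} and Lemma \ref{lem:CT}, the $m$-th coefficient of $C\calG_g$ is $C\,R_{2-2k}^{\ell-1}(F_m)(\z)=\CT(F_m\Psi)$. Since $\Psi=O(q)$, we obtain
\[
	C\,\calG_g(z,\z)=\sum_{a,d,s\ge1}a^{2k-1}c_F(-as)c_\Psi(ds)q^{ad}.
\]
Only finitely many pairs $(a,s)$ contribute, so the series converges absolutely for large $y$. By \eqref{eq:Tq}, the terms with $as=n$ add up to $c_F(-n)\Psi|T_n$.
\end{proof}

We also need to know which principal parts occur. The answer is classical (see Petersson \cite{Pe1}, or Borcherds \cite[Section 3]{Bo}), and for $\Gamma$ it has a quick direct proof. From now on, $(V,W)$ denotes either $(S_{2k},M_{2-2k}^!)$ or $(M_{2k},S_{2-2k}^!)$.

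\begin{lemma}\label{lem:pp}
Let $(\lambda_n)_{n\ge1}$ be a finitely supported sequence in $\C$. There exists $F\in W$ with $c_F(-n)=\lambda_n$ for all $n\ge1$ if and only if
\begin{equation}\label{eq:relation}
	\sum_{n\ge1}\lambda_nc_f(n)=0\qquad\text{for all }f\in V.
\end{equation}
\end{lemma}

\begin{proof}
Put $P:=\sum_{n\ge1}\lambda_nq^{-n}$. Let $e:=1$ if $V=S_{2k}$ and $e:=0$ if $V=M_{2k}$. Then $V=\{f\in M_{2k}:f=O(q^e)\}$, and we are looking for $F\in M_{2-2k}^!$ with $P-F=O(q^{1-e})$. For any $F\in M^!_{2-2k}$ and $f\in V$, \eqref{eq:res} gives $\CT(Ff)=0$, and hence
\begin{equation}\label{eq:PF}
	\sum_{n\ge1}\lambda_nc_f(n)=\CT\left((P-F)f\right).
\end{equation}
This shows that \eqref{eq:relation} is necessary.

Now assume \eqref{eq:relation}, and suppose that $F\in M_{2-2k}^!$ satisfies $P-F=\mu q^{-s}+O(q^{1-s})$ with $\mu\ne0$ and $s\ge e$. One of the even integers $u:=2k-12s$ and $2-u$ lies in $\{0,4,6,8,\dots\}$. It cannot be $u$, since for $f=\Delta^sE_u\in V$ the right-hand side of \eqref{eq:PF} would be $\mu$. We may therefore add $\mu\Delta^{-s}E_{2-u}\in M_{2-2k}^!$ to $F$, which removes the leading term of $P-F$. Starting from $F=0$, we reach $P-F=O(q^{1-e})$ in finitely many steps.
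\end{proof}

The theorem now follows by linear algebra.

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) Let $f_1,\dots,f_r$ be a basis of $V$ consisting of normalized eigenforms, and put $h:=f_1+\dots+f_r$. By Lemma \ref{lem:indep}, there is a unique linear map
\[
	\Phi:\Sz\to V\qquad\text{with}\qquad\Phi\left(\Psi|T_n\right)=h|T_n=\sum_{\nu=1}^rc_{f_\nu}(n)f_\nu\quad(n\in\N).
\]
By \eqref{eq:TT}, the space $\Sz$ is Hecke-stable and $\Phi$ commutes with every $T_m$. A nonzero form in $V$ is not constant, so the matrix $(c_{f_\nu}(n))_{1\le\nu\le r,\,n\ge1}$ has rank $r$. Thus $\Phi$ is surjective.

A sum $\sum_n\lambda_n\Psi|T_n$ lies in the kernel of $\Phi$ exactly if \eqref{eq:relation} holds. Lemma \ref{lem:pp} and Proposition \ref{prop:key} therefore give
\[
	\ker(\Phi)=\Bigg\{\sum_{n\ge1}c_F(-n)\Psi|T_n:F\in W\Bigg\}=\left\{\calG_g(z,\z):g\in R_{2-2k}^{\ell-1}(W)\right\}.
\]
This is $\Jz$ if $V=S_{2k}$, and $\Jzo$ if $V=M_{2k}$. Each of the two spaces is hence a Hecke submodule of $\Sz$, with quotient isomorphic to $V$.

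(2) Here $\Psi=0$ by (P2). Moreover, some $\gamma$ fixing $\z$ has $(c\z+d)^{2\ell-2k}\neq1$, so every function on $\HH$ which is modular of weight $2\ell-2k$ vanishes at $\z$. Applied to $g|T_m$, this gives $\calG_g=0$.
\end{proof}

\begin{remark}\label{rem:cusp}
The proof of part (1) uses nothing about $\Psi$ beyond (P1) and (P2). Part (1) and Proposition \ref{prop:key} thus remain true, with the same spaces $\Jz$ and $\Jzo$, if $\Psi$ is replaced by any element of $\Psi+S_{2k}$ and $\Sz$ by the span of the Hecke translates of that element.
\end{remark}

\section{Two examples}\label{sec:examples}

\subsection{The eigenvalues of an Eisenstein series}

Take $k=3$, $\ell=1$, and $\z=i$. Since $S_6=\{0\}$, the form $f:=\Delta/E_6$ is a nonzero multiple of $\Psi$. For $V=M_6=\C E_6$, the map $\Phi$ sends $f$ to a nonzero multiple of $E_6$. Hence $f\notin\mathbb{J}_{6,-1,0}^{i}$, while
\[
	f|T_m-\sigma_5(m)f\in\mathbb{J}_{6,-1,0}^{i}\qquad\text{for all }m\in\N,
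\]
where $\sigma_5(m):=\sum_{d\mid m}d^5$.

\subsection{The eigenvalues of a cusp form}

Take $k=6$, $\ell=1$, and any $\z$ with $\omega_\z=1$. With $j:=E_4^3/\Delta$ and $J:=j(\z)$, consider
\[
	G:=\frac{\Delta}{j-J}=q^2+(J-768)q^3+\left(J^2-1512J+374760\right)q^4+O\left(q^5\right).
\]
A nonzero multiple of $G$ lies in $\Psi+S_{12}$. By Remark \ref{rem:cusp}, we have $G|T_m-c_\Delta(m)G\in\mathbb{J}_{12,-1}^\z$ for all $m\in\N$. For $m=2$, apply Proposition \ref{prop:key} to $F:=E_{14}/\Delta^2=q^{-2}+24q^{-1}+O(1)$ and fix the constant by comparing coefficients of $q$. This yields
\[
	G|T_2+24G=\frac{\calG_F(z,\z)}{F(\z)}=q+\left(J^2-1512J+374784\right)q^2+O\left(q^3\right).
\]
At $\z=\frac{1+i\sqrt7}{2}$ we have $J=-15^3$, and the coefficient of $q^2$ is $16868409$, in agreement with \cite[Section 5.2]{BKM}.

\begin{thebibliography}{99}

\bibitem{AKN} T. Asai, M. Kaneko, and H. Ninomiya, \emph{Zeros of certain modular functions and an application}, Comment. Math. Univ. St. Pauli \textbf{46} (1997), 93--101.

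\bibitem{Be} P. Bengoechea, \emph{Meromorphic analogues of modular forms generating the kernel of Shintani's lift}, Math. Res. Lett. \textbf{22} (2015), 337--352.

\bibitem{Bo} R. Borcherds, \emph{The Gross--Kohnen--Zagier theorem in higher dimensions}, Duke Math. J. \textbf{97} (1999), 219--233.

\bibitem{BGKO} K. Bringmann, P. Guerzhoy, Z. Kent, and K. Ono, \emph{Eichler--Shimura theory for mock modular forms}, Math. Ann. \textbf{355} (2013), 1085--1121.

\bibitem{BKM} K. Bringmann, B. Kane, and M. H. Mertens, \emph{Hecke eigenforms for meromorphic cusp forms}, Math. Z. \textbf{313} (2026), article 69; arXiv:2305.01235.

\bibitem{BOR} J. Bruinier, K. Ono, and R. Rhoades, \emph{Differential operators for harmonic weak Maass forms and the vanishing of Hecke eigenvalues}, Math. Ann. \textbf{342} (2008), 673--693.

\bibitem{DJ} W. Duke and P. Jenkins, \emph{On the zeros and coefficients of certain weakly holomorphic modular forms}, Pure Appl. Math. Q. \textbf{4} (2008), 1327--1340.

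\bibitem{Fay} J. Fay, \emph{Fourier coefficients of the resolvent for a Fuchsian group}, J. Reine Angew. Math. \textbf{293/294} (1977), 143--203.

\bibitem{GZ} B. Gross and D. Zagier, \emph{Heegner points and derivatives of $L$-series}, Invent. Math. \textbf{84} (1986), 225--320.

\bibitem{Gu} P. Guerzhoy, \emph{Hecke operators for weakly holomorphic modular forms and supersingular congruences}, Proc. Amer. Math. Soc. \textbf{136} (2008), 3051--3059.

\bibitem{LS} S. L\"obrich and M. Schwagenscheidt, \emph{Meromorphic modular forms with rational cycle integrals}, arXiv:1907.04024.

\bibitem{Pe1} H. Petersson, \emph{Konstruktion der Modulformen und der zu gewissen Grenzkreisgruppen geh\"origen automorphen Formen von positiver reeller Dimension und die vollst\"andige Bestimmung ihrer Fourierkoeffizienten}, S.-B. Heidelberger Akad. Wiss. Math.-Nat. Kl. (1950).

\bibitem{Pe2} H. Petersson, \emph{\"Uber automorphe Orthogonalfunktionen und die Konstruktion der automorphen Formen von positiver reeller Dimension}, Math. Ann. \textbf{127} (1954), 33--81.

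\bibitem{Se} J.-P. Serre, \emph{A course in arithmetic}, Graduate Texts in Mathematics \textbf{7}, Springer, 1973.

\bibitem{Za} D. Zagier, \emph{Elliptic modular forms and their applications}, in: The 1-2-3 of modular forms, Springer, 2008, 1--103.

\end{thebibliography}

\end{document}
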